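\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newcommand{\N}{\mathbb{N}}
\newcommand{\col}{\mathrm{col}}

\begin{document}
\title{Short Proofs of Bounds on Proportional Choice Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A proportional coloring from lists of size $k$ uses each color as often as it occurs in the lists, divided by $k$ and rounded up or down. The proportional choice number $\chi_{pc}(G)$ is the least $k$ for which $G$ always has a proper coloring of this kind. Mudrock recently proved that $\chi_{pc}(G)\leq 2^{\chi'(G)}$, where $\chi'(G)$ is the chromatic index. His proof uses total unimodularity, and a later, stronger bound of Grace and Mudrock uses topology. We give a short proof of Mudrock's bound whose only tool is that a union of two matchings is bipartite. The same fact, together with an explicit partition, gives a self-contained proof of his other main result: the disjoint union of $a+b-1$ copies of $K_{a,b}$ has proportional choice number $a+b$.
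\end{abstract}

\section{Introduction}\label{intro}

Graphs in this note are finite and simple and have at least one vertex. Terms not defined here can be found in West~\cite{W01}. We put $\N=\{1,2,\ldots\}$ and $[m]=\{1,\ldots,m\}$, with $[0]=\emptyset$. The graph $qK_{a,b}$ has $q$ components, each a copy of $K_{a,b}$. We denote the maximum degree of $G$ by $\Delta(G)$. The \emph{chromatic index} $\chi'(G)$ is the least number of matchings whose union is $E(G)$, and the \emph{coloring number} $\col(G)$ is one more than the largest minimum degree of a subgraph of $G$.

\subsection{Proportional Coloring and Earlier Bounds}

An equitable coloring is a proper coloring whose classes are as equal in size as possible. Kostochka, Pelsmajer, and West~\cite{KP03} carried this idea over to list coloring by limiting how often a color may be used. Kaul, Mudrock, Pelsmajer, and Reiniger~\cite{KM19} later proposed the following version, in which each color must also be used often enough.

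A \emph{$k$-assignment} $L$ for $G$ gives every vertex $v$ a set $L(v)$ of $k$ colors. The \emph{multiplicity} $\eta_L(c)$ of a color $c$ counts the vertices $v$ with $c\in L(v)$, and may be zero. A \emph{proportional $L$-coloring} is a proper coloring $f$, with $f(v)\in L(v)$ for all $v$, that uses each color $c$ either $\lfloor\eta_L(c)/k\rfloor$ or $\lceil\eta_L(c)/k\rceil$ times. An integer is the floor or ceiling of $x$ exactly when its distance from $x$ is less than $1$. The counting condition therefore says that
\begin{equation}\label{eq: prop}
\bigl|\,\eta_L(c)-k\,|f^{-1}(c)|\,\bigr|\leq k-1 \qquad\text{for every color } c.
\end{equation}
If such a coloring exists for every $k$-assignment, then $G$ is \emph{proportionally $k$-choosable}. The least such $k\in\N$ is the \emph{proportional choice number} $\chi_{pc}(G)$.

The first papers on this parameter left two basic questions open.

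\begin{ques}[\cite{KM20}]\label{ques: paths}
Are the proportional choice numbers of paths bounded?
\end{ques}

\begin{ques}[\cite{KM19}]\label{ques: degree}
Does $\chi_{pc}(G)\leq\Delta(G)+1$ always hold?
\end{ques}

Mudrock~\cite{M26} answered the first positively, by proving $\chi_{pc}(G)\leq 2^{\chi'(G)}$, and the second negatively. His upper bound comes from halving the lists repeatedly. To select the halves, he sets up a linear program on an auxiliary bipartite graph, checks total unimodularity, and applies the Hoffman--Kruskal theorem. Grace and Mudrock then obtained a stronger bound.

\begin{thm}[\cite{GM26}]\label{thm: GM}
If $G$ has an edge, then $\chi_{pc}(G)\leq\Delta(G)+\col(G)-1$.
\end{thm}

Since $\Delta(G)+\col(G)-1\leq2\Delta(G)\leq2^{\chi'(G)}$, this gives a second proof of Mudrock's bound. It rests on two topological results: Meshulam's theorem on independence complexes~\cite{Me03} and the Aharoni--Berger theorem on the intersection of a matroid and a simplicial complex~\cite{AB06}. We neither use nor reprove Theorem~\ref{thm: GM}.

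\subsection{Outline and Summary of Results}

We give elementary proofs of the three theorems of~\cite{M26}. Section~\ref{reduction} treats the main bound and the reduction behind it.

\begin{thm}[\cite{M26}]\label{thm: match}
Every matching $M$ of a graph $G$ satisfies $\chi_{pc}(G)\leq2\chi_{pc}(G-M)$.
\end{thm}

\begin{thm}[\cite{M26}]\label{thm: chromindex}
Every graph $G$ satisfies $\chi_{pc}(G)\leq2^{\chi'(G)}$.
\end{thm}

The plan of halving the lists after pairing equal colors along $M$ is Mudrock's. Our change is to pair the colors \emph{within each list} as well, in an arbitrary way. Every requirement on the halves then has the form ``keep exactly one of these two,'' and the requirements make up two matchings. So no linear program is needed. The same device is used in the proof that a union of $r$ matchings is strongly $2^r$-colorable (see Alon~\cite{A92}), and we have borrowed it from there.

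Section~\ref{tightness} treats the examples that answer Question~\ref{ques: degree}.

\begin{thm}[\cite{M26}]\label{thm: Kab}
For all $a,b\in\N$, we have $\chi_{pc}((a+b-1)K_{a,b})=a+b$.
\end{thm}

In~\cite{M26}, the lower bound comes from a two-stage recursion adapted from Szab\'o and Tardos~\cite{ST06}; see Haxell and Wdowinski~\cite{HW24} for a general treatment of such constructions. We write down one outcome of that recursion in closed form and check it directly. The upper bound is quoted in~\cite{M26} from~\cite{KM19}, and we derive it from the fact about two matchings. None of our proofs depends on a cited result.

\section{Halving the Lists with Two Matchings}\label{reduction}

We need one familiar observation.

\begin{lem}\label{lem: two}
Let $R$ and $B$ be two matchings on the same finite vertex set. Then some set $S$ of vertices contains exactly one endpoint of every edge in $R\cup B$.
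\end{lem}

\begin{proof}
The edges of any cycle in $R\cup B$ alternate between $R$ and $B$, so the cycle is even. Hence the graph is bipartite, and we let $S$ be one of its partite sets.
\end{proof}

An \emph{entry} of a list assignment $L$ is an occurrence of a color in a list, that is, an element $(v,c)$ with $c\in L(v)$.

\begin{proof}[Proof of Theorem~\ref{thm: match}]
Let $t=\chi_{pc}(G-M)$, and let $L$ be a $2t$-assignment for $G$. Form two matchings on the entries of $L$.
\begin{itemize}
\item For $R$, split the $2t$ entries of each list into $t$ pairs.
\item For $B$, pair $(u,c)$ with $(v,c)$ whenever $uv\in M$ and $c\in L(u)\cap L(v)$. These pairs are disjoint because $M$ is a matching. Then pair the remaining entries of each color until at most one of them is left.
\end{itemize}
Take $S$ from Lemma~\ref{lem: two}, and let $L'(v)=\{c:(v,c)\in S\}$. Since $S$ splits every pair of $R$, we see that $L'$ is a $t$-assignment. Since $S$ splits every pair of $B$,
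\[
L'(u)\cap L'(v)=\emptyset \ \text{ for all } uv\in M,
\qquad\text{and}\qquad
|\eta_L(c)-2\eta_{L'}(c)|\leq1 \ \text{ for all } c.
\]
Let $f$ be a proportional $L'$-coloring of $G-M$. By the first property, $f$ is proper on $G$. If $f$ uses a color $c$ exactly $s$ times, then the second property and~\eqref{eq: prop} give
\[
|\eta_L(c)-2ts|\leq|\eta_L(c)-2\eta_{L'}(c)|+2\,|\eta_{L'}(c)-ts|\leq1+2(t-1)=2t-1.
\]
By~\eqref{eq: prop} again, $f$ is a proportional $L$-coloring of $G$.
\end{proof}

The main bound follows at once.

\begin{customthm}{\ref{thm: chromindex}}
Every graph $G$ satisfies $\chi_{pc}(G)\leq2^{\chi'(G)}$.
\end{customthm}

\begin{proof}
An edgeless graph has proportional choice number $1$, since coloring from lists of size $1$ uses each color $c$ exactly $\eta_L(c)$ times. Deleting $\chi'(G)$ suitable matchings from $G$ leaves an edgeless graph. Apply Theorem~\ref{thm: match} to each deletion in turn.
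\end{proof}

In particular, every path has proportional choice number at most $4$, which answers Question~\ref{ques: paths}.

\section{Tightness and the Graphs $(a+b-1)K_{a,b}$}\label{tightness}

Theorem~\ref{thm: Kab} needs one lemma for each inequality. The first is Mudrock's obstruction~\cite{M26}, proved here so that monotonicity in the list size is not needed.

\begin{lem}\label{lem: obstruct}
Let $W_0,\ldots,W_m$ be pairwise disjoint sets of $k$ vertices of $G$. If $\chi_{pc}(G)\leq k$, then some independent set meets every $W_j$.
\end{lem}

\begin{proof}
Let $s=\chi_{pc}(G)$, and choose $U_j\subseteq W_j$ of size $s$ for each $j$. Take pairwise disjoint sets $C_0,\ldots,C_m$ of $s-1$ nonzero colors. Give each vertex of $U_j$ the list $\{0\}\cup C_j$, and give every remaining vertex a list of $s$ new colors. Each color of $C_j$ has multiplicity $s$, so a proportional coloring uses it exactly once. This leaves one vertex of $U_j$ with color $0$. Thus the class of color $0$ meets every $W_j$.
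\end{proof}

The second lemma is due to Kaul, Mudrock, Pelsmajer, and Reiniger~\cite{KM19}. We prove it by balancing two colorings at a time, a method familiar from equitable edge coloring (see de Werra~\cite{dW71}).

\begin{lem}\label{lem: components}
If no component of $G$ has more than $k$ vertices, then $\chi_{pc}(G)\leq k$.
\end{lem}

\begin{proof}
Let $L$ be a $k$-assignment, and order each list as $L(v)=\{f_1(v),\ldots,f_k(v)\}$. Let $X$ range over $V(G)$ and the vertex sets of the components, and put $n_i(X,c)=|X\cap f_i^{-1}(c)|$. Choose the orders to minimize $\sum_{i,X,c}n_i(X,c)^2$. We claim that for all $i\neq j$,
\begin{equation}\label{eq: balance}
|n_i(X,c)-n_j(X,c)|\leq1\qquad\text{for all } X \text{ and } c.
\end{equation}

Suppose this fails for some $i$ and $j$, and consider the entries of the lists $\{f_i(v),f_j(v)\}$. Let $R$ pair the two entries at each vertex. For $B$, pair the entries of each color within each component until at most one is left there. Then pair the leftover entries of that color until at most one is left in all. Take $S$ from Lemma~\ref{lem: two}, and exchange $f_i(v)$ with $f_j(v)$ wherever necessary so that $(v,f_i(v))\in S$.

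Within any $X$, all but at most one of the entries of a given color are paired with each other by $B$, so~\eqref{eq: balance} now holds for $i$ and $j$. The sums $n_i(X,c)+n_j(X,c)$ have not changed. Two integers with a given sum have the least sum of squares exactly when they differ by at most $1$. Hence the exchanges lowered the minimized quantity, a contradiction.

By~\eqref{eq: balance}, $n_1(X,c)$ is the floor or ceiling of the average of the $n_i(X,c)$, which is $|\{v\in X:c\in L(v)\}|/k$. For a component this average is at most $1$, so $f_1$ is proper. Taking $X=V(G)$ shows that $f_1$ is proportional.
\end{proof}

\begin{customthm}{\ref{thm: Kab}}
For all $a,b\in\N$, we have $\chi_{pc}((a+b-1)K_{a,b})=a+b$.
\end{customthm}

\begin{proof}
Let $k=a+b-1$ and $G=kK_{a,b}$. Lemma~\ref{lem: components} gives $\chi_{pc}(G)\leq k+1$. For $j\in[k]$, let $A_j$ and $B_j$ be the partite sets of the $j$th component, of sizes $a$ and $b$. For $j\in[k-1]$, pick $x_j\in B_{j+1}$ if $j<a$, and pick $x_j\in A_j$ if $j\geq a$. Define
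\[
W_0=B_1\cup\{x_j:j<a\},\qquad
W_j=(A_j\cup B_{j+1})-\{x_j\}\ \ (j\in[k-1]),\qquad
W_k=A_k\cup\{x_j:j\geq a\}.
\]
These sets are pairwise disjoint, and each has $k$ vertices.

Suppose an independent set $I$ meets all of them. Since it meets $W_0$ and $W_k$, it meets some $B_p$ with $p\leq a$ and some $A_q$ with $q\geq a$. If $I$ meets $B_j$ and $j<k$, then it misses $A_j$, so its vertex in $W_j$ lies in $B_{j+1}$. Hence $I$ meets each of $B_p,B_{p+1},\ldots,B_k$. In particular it meets both $B_q$ and $A_q$, which is impossible. Lemma~\ref{lem: obstruct} now gives $\chi_{pc}(G)>k$.
\end{proof}

As noted in~\cite{M26}, the case $a=b\geq2$ gives graphs with $\chi_{pc}(G)=2\Delta(G)>\Delta(G)+1$, which answers Question~\ref{ques: degree}. The cases $a=b=1$ and $a=b=2$ attain the bound of Theorem~\ref{thm: chromindex} for chromatic index $1$ and $2$.

\end{document}
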